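\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[K-contact non-Sasakian Smale-Barden manifolds]{K-contact non-Sasakian Smale-Barden manifolds with any positive second Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\geq 1$ we give infinitely many explicit simply connected compact $5$-manifolds with $b_2=k$, both spin and non-spin, which carry a K-contact structure and no Sasakian structure. In the non-spin case this range of Betti numbers is optimal.
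\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

K-contact and Sasakian manifolds are related in the same way as symplectic and K\"ahler manifolds: the second class is cut out of the first by an integrability condition. One would like to know how much this condition restricts the underlying manifold. In high dimensions there are cohomological obstructions, such as the hard Lefschetz theorem \cite{CNY}. Simply connected K-contact manifolds with no Sasakian structure were found in dimensions $\geq 9$ by Hajduk and Tralle \cite{HT}, and in dimension $7$ by Mu\~noz and Tralle \cite{MT}.

In dimension $5$ the compact simply connected manifolds, known as \emph{Smale-Barden manifolds}, are classified \cite{B,S}. Boyer and Galicki asked whether one of them can be K-contact without being Sasakian \cite[Open Problem 10.2.1]{BG}. Either structure makes $M$ a Seifert bundle over a $4$-orbifold, and Koll\'ar \cite{K1,K2} showed that the torsion of $H_2(M,\ZZ)$ records the genera of the isotropy surfaces. Thus one has to compare configurations of symplectic surfaces with configurations of complex curves. The examples of \cite{MRT,CMRV} rule out Sasakian structures whose base is a smooth surface, but singular bases allow many more configurations \cite{CMST}.

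The problem was solved by Mu\~noz \cite{Mu2}. He proved that, for $N$ large and suitable primes $p_{nm}$, the spin Smale-Barden manifold with
$$
H_2(M,\ZZ)=\ZZ^2\oplus\bigoplus_{n,m=1}^N\left(\ZZ_{p_{nm}}^{18n^2+2}\oplus\ZZ_{p_{nm}^2}^{18m^2+2}\oplus\ZZ_{p_{nm}^3}^{20}\right)
$$
is K-contact and not Sasakian. Mu\~noz and Rojo \cite{MR2} have enlarged this family and computed an explicit admissible value of $N$, which exceeds $2^{2^{20000}}$. Their motivation is the geography problem of deciding which Smale-Barden manifolds are K-contact and not Sasakian. To our knowledge, all the examples obtained so far are spin and have $b_2=2$. We remove both restrictions.

\begin{theorem}\label{thm:main}
For every $k\geq 1$ there are infinitely many spin, and infinitely many non-spin, Smale-Barden manifolds with $b_2=k$ which admit a K-contact structure and admit no Sasakian structure.
\end{theorem}

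The manifolds are explicit. Put
\begin{align*}
I_1&=\{10^7+1,\,10^7+3,\,\ldots,\,10^7+101\},\\
I_k&=\{3N_k^3+1,\,3N_k^3+2,\,\ldots,\,3N_k^3+N_k\},\quad N_k=(16k+50)^{k+1},\quad k\geq 2,
\end{align*}
and choose any distinct primes $p_t>t$, for $t\in I_k$. We prove the assertion for both Smale-Barden manifolds, the spin one and the non-spin one, with
\begin{align}
H_2(M,\ZZ)&=\ZZ\oplus\bigoplus_{t\in I_1}\left(\ZZ_{p_t}^{301t^2+101t+2}\oplus\ZZ_{p_t^2}^{42}\right), && k=1,\label{eqn:H1}\\
H_2(M,\ZZ)&=\ZZ^k\oplus\bigoplus_{t\in I_k}\left(\ZZ_{p_t}^{330t^2+2}\oplus\ZZ_{p_t^2}^{2}\oplus\cdots\oplus\ZZ_{p_t^{k+1}}^{2}\right), && k\geq 2.\label{eqn:Hk}
\end{align}
Note that (\ref{eqn:H1}) involves only $51$ primes.

On a K-contact manifold $w_2$ is the reduction of an integral class, so a K-contact Smale-Barden manifold with $b_2=0$ is spin. Hence Theorem \ref{thm:main} determines exactly the Betti numbers of the non-spin examples. For spin manifolds the only value left is $b_2=0$, which we do not settle.

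Let us explain the ideas. In all cases the isotropy locus contains $k$ fixed disjoint surfaces and surfaces $D_t$, $t\in I_k$, which represent multiples of one further surface $\Sigma$. The plan of using many multiples, so that most of the corresponding curves in a K\"ahler base miss the singular points, comes from \cite{K2,Mu2}. For $k\geq 2$ we also follow \cite{Mu2} in starting from a K3 surface, where $b_2^+=3$ and $K\cdot\Sigma=0$. The new point is that all the fixed surfaces can be taken to be tori. This makes it possible to raise $b_2$, and it shortens the algebraic argument considerably.

For $k=1$ the base has $b_2=2$ and $b_2^+=1$, so a different obstruction is needed. If two complex curves $C$ and $D$ are disjoint, then $\cO(D)|_C$ is holomorphically trivial. In the symplectic category only its degree matters. This is the phenomenon behind Zariski's example \cite{Z} of a nef and big divisor all of whose multiples have a fixed curve. We construct a rational surface with a hyperelliptic curve $C$ and a divisor $P$ whose restriction to $C$ is $5(x-w)$, for two distinct points $x,w$, and we represent $P$ by a symplectic surface $\Sigma$ disjoint from $C$. Then we show that (\ref{eqn:H1}) forces the same restriction on any K\"ahler base. There it has to be trivial, which is impossible on a hyperelliptic curve of large genus.

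Section \ref{sec:basic} collects the tools, and the K-contact manifolds are built in Section \ref{sec:construction}. Sections \ref{sec:sing}, \ref{sec:bases} and \ref{sec:ranktwo} study the possible K\"ahler bases. The proof is completed in Section \ref{sec:proof}.

\section{Basic notions}\label{sec:basic}

\subsection{Smale-Barden, K-contact and Sasakian manifolds}

A Smale-Barden manifold is determined by $H_2(M,\ZZ)$ and the homomorphism $w_2:H_2(M,\ZZ)\to\ZZ_2$, up to isomorphism \cite{B,S}. The groups (\ref{eqn:H1}) and (\ref{eqn:Hk}) have no $2$-torsion, so each of them determines one spin and one non-spin manifold.

A contact metric structure is \emph{K-contact} if its Reeb field is Killing, and \emph{Sasakian} if its metric cone is K\"ahler. We refer to \cite{BG} for these notions, which we use only through Seifert bundles.

\subsection{Cyclic orbifolds}

Let $X$ be a compact symplectic or complex $4$-orbifold with isolated cyclic singular points, and let $X^0$ be its smooth locus. A surface $D\subset X$ is \emph{nice} if it is smooth in $X^0$ and, at each singular point that it contains, it is the image of a coordinate axis in a chart $\CC^2/\ZZ_d$ with diagonal action. It is \emph{good} if moreover $D\subset X^0$. For a nice complex curve, the adjunction formula reads
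\begin{equation}\label{eqn:adj}
\chi_D:=K\cdot D+D^2=2g(D)-2+\sum_{p\in D}\left(1-\frac1{d_p}\right),
\end{equation}
where $d_p$ is the order of the local group at $p$.

\begin{proposition}[{\cite[Lemma 6]{MRT}, \cite[Propositions 22 and 23]{Mu1}}]\label{prop:orbifold}
Let $X$ be symplectic, and let $D_i$ be nice symplectic surfaces which meet only in positive transverse double points of $X^0$. Let $m_i>1$ be integers, with $\gcd(m_i,m_j)=1$ whenever $i\neq j$ and $D_i$ meets $D_j$. Then, after a small isotopy near the double points, there is a symplectic cyclic orbifold $X'$ with underlying space $X$ whose isotropy surfaces are the $D_i$, with multiplicities $m_i$.
\end{proposition}

The group $\pi_1^{\orb}(X')$ is the quotient of $\pi_1(X^0-\bigcup D_i)$ by the $m_i$-th powers of the meridians of the $D_i$. Orbifold complex line bundles on $X'$ are classified by $\Lambda=H^2_{\orb}(X',\ZZ)$. The local equations of $D_i$ in the orbifold charts define a class $\delta_i\in\Lambda$ with $m_i\delta_i=[D_i]$, and the canonical class is
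\begin{equation}\label{eqn:Korb}
K_{X'}=K_X+\sum(m_i-1)\delta_i .
\end{equation}

\subsection{Seifert bundles}

The following result is due to Koll\'ar \cite{K1}. We use it in the form given in \cite[Theorem 36]{Mu1}.

\begin{proposition}\label{prop:homology}
Let $M$ be a Seifert bundle over a cyclic $4$-orbifold with underlying space $X$ and isotropy surfaces $D_i$ of multiplicities $m_i$. If $H_1(M,\ZZ)=0$, then $H_1(X,\ZZ)=0$, the map $H^2(X,\ZZ)\to\bigoplus H^2(D_i,\ZZ_{m_i})$ is onto, and
$$
H_2(M,\ZZ)=\ZZ^{b_2(X)-1}\oplus\bigoplus_i\ZZ_{m_i}^{2g(D_i)}.
$$
\end{proposition}

We also need a variant of \cite[Lemma 39]{Mu1} which covers $b_2(X)=2$ and controls $w_2$.

\begin{proposition}\label{prop:seifert}
Let $X'$ be as in Proposition \ref{prop:orbifold}, with $\pi_1^{\orb}(X')=1$ and $b_2(X)\geq2$. There is a class $\cL\in\Lambda$ whose circle bundle $M$ is a K-contact Smale-Barden manifold. It is spin if and only if $K_{X'}\equiv0$ or $K_{X'}\equiv\cL$ modulo $2\Lambda$. If all the local groups of $X'$ have odd order, then $\cL$ can be chosen in any non-zero class of $\Lambda/2\Lambda$.
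\end{proposition}

\begin{proof}
Here $\Lambda=\operatorname{Hom}(\pi_2^{\orb}(X'),\ZZ)$ is a lattice in $H^2(X,\RR)$. Call a class \emph{faithful} if every local group acts faithfully on the fiber of the line bundle. This means that the circle bundle is a manifold. It depends only on the class modulo $q\Lambda$, where $q$ is the least common multiple of the local orders.

Since $H_1(X^0,\ZZ)=0$, the group $H^2(X^0,\ZZ)$ surjects onto the sum of the second cohomology groups of the links of the singular points. Take a class $\beta$ which is zero at the singular points lying on some $D_i$, and a generator at the others. Then $\cL_0=\beta+\sum\delta_i$ is faithful. In particular it is not divisible by any prime factor of $q$. If $q$ is odd, we may also give $\cL_0$ any non-zero value modulo $2$, and then replace $q$ by $2q$.

In a suitable basis, $\cL_0=(a,0,\ldots,0)$ with $\gcd(a,q)=1$. The vectors $(a+qx_1,\pm q^j,qx_3,\ldots)$, with $x_i\in\ZZ$ and $j\geq1$, are primitive and congruent to $\cL_0$, and their directions are dense. So one of them, $\cL$, lies in the open cone of classes of symplectic forms close to multiples of the given one.

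The circle bundle $\pi:M\to X'$ of $\cL$ is K-contact by the orbifold Boothby-Wang construction \cite{BG,MRT}. As $\cL$ is primitive, $\pi_2^{\orb}(X')\to\pi_1(S^1)$ is onto, so $\pi_1(M)=1$. Finally, $H^2(M,\ZZ)=\Lambda/\ZZ\cL$ by the Gysin sequence, and $w_2(M)$ is the reduction of $\pi^*K_{X'}$.
\end{proof}

\subsection{Symplectic constructions}

Symplectic representatives of divisors and of their multiples are constructed in \cite{Mu2,MR1}. We need versions with control of the fundamental group, for which we use the methods of Nori \cite{N}.

Let $X$ be a projective surface with cyclic quotient singularities and an orbifold K\"ahler form. Let $s$ be a holomorphic section of a line bundle whose zero set $\Gamma$ is a connected curve. Let $G$ be a curve, possibly empty, with no component in $\Gamma$. Let $\tau$ be a smooth section of the same bundle which has finitely many zeros on $\Gamma$, and at least one. We call these zeros \emph{base points}. We assume that they lie in $X^0-G$, and that around each of them there are holomorphic coordinates and a holomorphic trivialization in which $s=z_1^m$ and $\tau=z_2$, for some $m\geq1$. We also assume one of the following:
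\begin{enumerate}
\item[(a)] $\tau$ is holomorphic, and the general member of the pencil spanned by $s,\tau$ is smooth, irreducible and transverse to $G$;
\item[(b)] $G=\emptyset$, the divisor of $s$ is reduced, and $\tau$ is holomorphic near the points of $\Gamma$ where $X$ or $\Gamma$ is singular.
\end{enumerate}

\begin{lemma}\label{lem:smoothing}
For small $\epsilon\neq0$, the set $\Sigma=\{s=\epsilon\tau\}$ is a good connected symplectic surface, which meets $\Gamma$ only at the base points. Moreover, $\Gamma$ has arbitrarily small neighbourhoods $V$ such that, for all small $\epsilon\neq0$, we have $\Sigma\subset V$ and the meridian $h$ of $\Sigma$ is central in $\pi_1(V-(\Gamma\cup G\cup\Sigma))$.
\end{lemma}

\begin{proof}
The first assertion is clear in case (a). In case (b), near each singular point $\Sigma$ is the Milnor fiber of a reduced holomorphic function, so it is complex, smooth and connected. Elsewhere it is $C^1$-close to $\Gamma$. This gives the first assertion.

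For small $\rho>0$, the function $\varphi=s/\tau$ makes $\{0<|s|<\rho|\tau|\}-G$ a fiber bundle over a punctured disc, with connected fibers. Let $V$ be the union of $\{|s|<\rho|\tau|\}$ and small polydiscs $B_j$ around the base points. Take $0<|\epsilon|<\rho$, and let $Q$ be the part of the bundle where $\varphi\neq\epsilon$. The set $B_j-(\Gamma\cup\Sigma)$ is the complement of $z_1(\epsilon z_2-z_1^m)=0$. Its fundamental group is $\ZZ^2$, generated by two meridians which lie in the connected set $Q\cap B_j$. Hence $\pi_1(Q)$ surjects onto $\pi_1(V-(\Gamma\cup G\cup\Sigma))$.

Base these groups at a point of $B_1$ close to $\Sigma$. The restriction of $\varphi$ to $Q\cap B_1$ is a submersion onto the twice punctured disc, with connected fibers. So $\pi_1(Q)$ is generated by loops in a fiber of $\varphi$ and loops in $Q\cap B_1$. The former commute with $h$ because the bundle is trivial over a disc around $\epsilon$. The latter commute with $h$ in $B_1-(\Gamma\cup\Sigma)$.
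\end{proof}

\begin{lemma}\label{lem:multiples}
Let $\Sigma$ be a good connected symplectic surface in a symplectic $4$-orbifold $X$, with $\Sigma^2=n>0$ and $K\cdot\Sigma=c\leq n$. Let $G$ be a symplectic surface, possibly empty, which meets $\Sigma$ transversally and positively. Let $I$ be a finite set of integers $t\geq4$. Then a thin tubular neighbourhood $U$ of $\Sigma$ contains connected symplectic surfaces $D_t$, $t\in I$, with
$$
2g(D_t)=nt^2+ct+2,
$$
such that $G$ and the $D_t$ meet only in positive transverse double points. The meridians $\gamma_t$ of the $D_t$ are central in $\pi_1(U-(G\cup\bigcup D_t))$, and the boundary of a normal disc of $U$ is $h=\prod\gamma_t^t$.
\end{lemma}

\begin{proof}
By \cite[Lemma 6]{MRT} we can assume that $G$ is symplectically orthogonal to $\Sigma$. Identify $U$ with a disc bundle in a holomorphic line bundle $\nu\to\Sigma$ of degree $n$, so that $G\cap U$ is a union of fibers and the complex structure is compatible with the symplectic form along $\Sigma$. If $U$ is thin, the complex structure is tame on $U$.

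Let $y$ be the tautological section on the total space of $\nu$. Put $D_t=\{y^t=a_t\}$, with $a_t\in H^0(\Sigma,\nu^t)$ small and general. Since $tn\geq n+c+2=2g(\Sigma)$, the bundle $\nu^t$ has no base points, and Bertini's theorem gives smoothness and transversality. The covering $D_t\to\Sigma$ is totally ramified over $tn$ points. So $D_t$ is connected and has the stated genus.

Nori's theorem \cite[Proposition 3.27]{N} says the following. Suppose that a nodal curve $D$ on a smooth projective surface $Z$ is transverse to a curve $E$, and that each component of $D$ has self-intersection larger than twice its number of nodes. Then the kernel of $\pi_1(Z-(D\cup E))\to\pi_1(Z-E)$ is abelian. Apply it to the projective completion of $\nu$, with $D=\bigcup D_t$, and with $E$ the union of the section at infinity and the fibers through $G\cap\Sigma$. We get that $\gamma_t$ commutes with the kernel of
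$$
\pi_1(U-(G\cup D))\to\pi_1(\Sigma-G).
$$
It also commutes with the push-offs of the loops of $D_t$ which avoid the other surfaces. These loops surject onto $\pi_1(\Sigma-G)$, because $D_t\to\Sigma$ has a totally ramified point. Hence $\gamma_t$ is central. A general normal disc meets $D_t$ in $t$ points, which gives the formula for $h$.
\end{proof}

We will use this in the following way. Give $D_t$ multiplicity $p_t$, where the $p_t$ are distinct primes. If $h^r=1$ in the orbifold fundamental group and $p_t\nmid rt$ for all $t$, then $\prod\gamma_t^{rt}=1$. As the $\gamma_t$ commute and have coprime orders, all of them are trivial.

\section{Construction of the K-contact manifolds}\label{sec:construction}

\begin{theorem}\label{thm:K-contact}
The spin and the non-spin Smale-Barden manifolds with homology (\ref{eqn:H1}) or (\ref{eqn:Hk}) admit K-contact structures.
\end{theorem}

\subsection{The case $k=1$}\label{subsec:k1}

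Put $g=21$, $n=15g-14=301$ and $c=5g-4=101$. Consider the Hirzebruch surface with fiber $F$ and negative section $S$, where $S^2=-g$. The complement of $S$ and of the fiber at infinity is $\CC^2$, with coordinates $x$ on the base and $y$ on the fiber. Let $C$ be the closure of the curve
$$
xy^2+y=x^{2g}.
$$
In the coordinates $x'=1/x$, $y'=y/x^g$, its equation is $y'^2+x'^{g+1}y'=x'$. So $C$ is a smooth curve of genus $g$ in the class $2S+(2g+1)F$. It has $C^2=4g+4$ and $C\cdot S=1$, and it is tangent to the fiber at infinity at a point $w$.

Blow up $r=10g+2$ times at the point $w$ of the successive proper transforms of $C$. Let $e_1,\ldots,e_r$ be the total transforms of the exceptional curves. Then blow up the point where the curves $e_1-e_2$ and $e_2-e_3$ meet, and call the new curve $f$. In the resulting surface $\tilde X$, the fiber at infinity consists of the $(-1)$-curves $f$ and $E=e_r$, together with
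\begin{gather*}
Z_0=F-e_1-e_2,\qquad Z_1=e_1-e_2-f,\qquad Z_2=e_2-e_3-f,\\
Z_i=e_i-e_{i+1},\quad 3\leq i\leq r-1.
\end{gather*}
The proper transform of $C$ satisfies $C^2=2-6g$ and $K+C=(g-1)F+f$.

Contract the $(-3)$-curve $Z_1$ and the chain $S,Z_0,Z_2,Z_3,\ldots,Z_{r-1}$. The chain has type $[g,2,3,2,\ldots,2]$, ending in $10g-1$ twos. We obtain a projective surface $X$ with $b_2=2$ and two cyclic singular points, of odd orders $3$ and $30g^2-18g-1$. The curve $C$ is nice, since it meets the chain once, in an end component. The group $H_2(\tilde X,\ZZ)$ is freely generated by $S$ and the components of the fiber at infinity. So $H_2(X,\ZZ)=\ZZ f\oplus\ZZ E$, and in this group
\begin{equation}\label{eqn:classC}
F=3f+2E,\qquad C=(2g+1)F-3f-rE=6g(f-E).
\end{equation}

On $\tilde X$ take the divisor
$$
P=C+E+F_1+\cdots+F_{3g-3}+3S+2Z_0+Z_2+Z_3+\cdots+Z_{r-1},
$$
where the $F_i$ are general fibers. It has degree $0$ on $C$ and on all the contracted curves, and $P\cdot E=P\cdot f=1$, $P\cdot F=5$. Therefore
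$$
P^2=1+5(3g-3)=n,\qquad K\cdot P=5(g-1)+1=c.
$$
As the singularities are rational, $P$ is the pull-back of a Cartier divisor on $X$, namely the reduced connected curve $\Gamma=C+E+\sum F_i$. Let $s$ be its defining section.

Choose a smooth section $\tau$ of $\cO_X(\Gamma)$ which is holomorphic and non-zero near the singular points of $\Gamma$. In view of the degrees above, we can take it with no zeros on $C$, one zero on $E$ and five on each $F_i$, all of them simple and holomorphic. Lemma \ref{lem:smoothing}, in case (b), gives a good symplectic surface $\Sigma$ in the class $P$ which is \emph{disjoint from $C$}.

\begin{lemma}\label{lem:abelian}
The group $\pi_1(X^0-C)$ is generated by a meridian of $C$, of order dividing $6g$. The group $\pi_1(X^0-(C\cup\Sigma))$ is abelian.
\end{lemma}

\begin{proof}
The first group is a quotient of $\pi_1(\CC^2-C)$. This is generated by the two meridians in a general line $x=\text{const}$, since $C$ contains no such line \cite[Lemma 1.5]{N}. A simple vertical tangency, at a root of $1+4x^{2g+1}$, identifies the two. By (\ref{eqn:classC}) and the duality between $H_2(X^0,\ZZ)$ and $H_2(X,\ZZ)$, some $2$-cycle of $X^0$ has intersection number $6g$ with $C$. This proves the first assertion.

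The divisor $F$ meets every curve of $X$, so it is ample. Hence every neighbourhood of $\Gamma$ contains a general member of a very ample system $|mF|$. Let $V$ be as in Lemma \ref{lem:smoothing}, and let $V'\Subset V''\subset V$ be regular neighbourhoods of $\Gamma$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, 5.1]{GMac}, the map $\pi_1(V''-\Gamma)\to\pi_1(X^0-\Gamma)$ is onto. Equivalently, $\pi_1(V''-V')\to\pi_1(X^0-V')$ is onto.

Take $\epsilon$ so small that $\Sigma\subset V'$. By van Kampen's theorem, $\pi_1(V-(\Gamma\cup\Sigma))$ surjects onto $\pi_1(X^0-(\Gamma\cup\Sigma))$, and hence onto $\pi_1(X^0-(C\cup\Sigma))$. So $h$ is central in the last group. The quotient by $h$ is cyclic, thus the group is abelian.
\end{proof}

Take the surfaces $D_t$, $t\in I_1$, of Lemma \ref{lem:multiples}. Let $X'$ be the orbifold with multiplicities
$$
m_{D_t}=p_t,\qquad m_C=\prod_{t\in I_1}p_t^2 .
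$$
In the boundary of $U$, the element $h^n$ is a product of commutators. So $h^n=1$ in $\pi_1^{\orb}(X')$, by Lemma \ref{lem:abelian}. As $p_t>t>n$, all the $\gamma_t$ are trivial. Then $\pi_1^{\orb}(X')$ is cyclic, of order dividing $\gcd(6g,m_C)=1$.

All the local groups of $X'$ have odd order, and $K_X\cdot\Sigma=101$ is odd. By (\ref{eqn:Korb}), $K_{X'}\notin2\Lambda$. In Proposition \ref{prop:seifert} we can therefore take either $\cL\equiv K_{X'}$ or $\cL\not\equiv K_{X'}$ modulo $2\Lambda$. This gives a spin and a non-spin K-contact manifold. Both have homology (\ref{eqn:H1}), by Proposition \ref{prop:homology}.

\subsection{The case $k\geq2$}

We start with the elliptic K3 surface
$$
y^2=x^3-3x+\tfrac12\left(u+u^{-1}\right),\qquad u\in\CP^1,
$$
with fiber $F$, zero section $O$ and holomorphic form $\Omega=dx\wedge du/(uy)$. It has fibers of type $II^*$ over $0$ and $\infty$, and nodal fibers over $\pm2\pm\sqrt3$. Let $\Gamma$ be the component of multiplicity $5$ over $0$, and let $G$ be the component of multiplicity $6$ over $\infty$. The other components of these two fibers, together with $O$, form chains of types $A_{10}$, $A_4$, $A_2$, $A_1$. Contract them to get a projective orbifold $X_1$, with a K\"ahler form $\omega$.

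The curve $G$ meets one end of each of the chains $A_{10},A_2,A_1$, so it is a nice sphere. The curve $\Gamma$ meets the other end of $A_{10}$ and the second curve of $A_4$.

The next lemma gives an explicit symplectic version of the tori and spheres in two of the nuclei of \cite{GM}. Compare \cite[Section 3]{Mu2}, where each torus meets its sphere three times.

\begin{lemma}\label{lem:nuclei}
For large $\lambda$, the symplectic form $\omega+\lambda\re((1+i)\Omega)$ admits symplectic $(-2)$-spheres $S_1,S_2$ and symplectic tori $T_1,T_2$ of square zero in $X_1^0$, with the following properties. The torus $T_j$ meets $S_j$ once, transversally and positively, and there are no other intersections. The spheres lie over compact segments of $\RR-\{0\}$. The torus $T_1$ lies over $|u|=1$, and $T_2$ lies over a slightly larger circle.
\end{lemma}

\begin{proof}
The form tames the complex structure for every $\lambda$. A compact surface on which $\re((1+i)\Omega)$ is an area form is symplectic for large $\lambda$.

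When $\frac12(u+u^{-1})\in[-2,2]$, the cubic has real roots $x_1\leq x_2\leq x_3$. Put
\begin{align*}
S_1&=\{u\in[-2-\sqrt3,-2+\sqrt3],\ x\in[x_1,x_2],\ y\in\RR\},\\
S_2&=\{u\in[2-\sqrt3,2+\sqrt3],\ x\in[x_2,x_3],\ y\in i\RR\}.
\end{align*}
These are components of fixed sets of antiholomorphic involutions, so they are smooth. They are spheres, swept out by circles which collapse at the two ends.

For $|u|=1$ the fiber is $\CC/(\alpha\ZZ+i\beta\ZZ)$, with $\alpha(u),\beta(u)>0$, in the coordinate $z$ with $dz=dx/y$ which vanishes on $O$. The sphere $S_1$ cuts the fiber over $-1$ in $\im z=\beta/2$, and $S_2$ cuts the fiber over $1$ in $\re z=\alpha/2$. Put
$$
T_1=\{|u|=1,\ \re z=\alpha/4\},\qquad T_2=\{|u|=1,\ \im z=\beta/4\}.
$$
Then $T_j\cap S_j$ is one point, and $T_1\cap S_2=T_2\cap S_1=\emptyset$.

Write $z=z_1+iz_2$ and $\log u=w_1+iw_2$. The tangent planes of $S_1,T_1,S_2,T_2$ have bases formed by a vertical vector and a lift of a vector of the base, namely
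$$
(\partial_{z_1},\partial_{w_1}),\quad(\partial_{w_2},\partial_{z_2}),\quad(\partial_{w_1},\partial_{z_2}),\quad(\partial_{w_2},\partial_{z_1}).
$$
On them $\Omega$ takes the values $1,1,-i,-i$. So $\re((1+i)\Omega)$ is positive on all four, and both intersections are transverse and positive. The self-intersections follow from adjunction. Finally, since being symplectic is an open condition, we can move $T_2$ over a slightly larger circle, which separates it from $T_1$.
\end{proof}

On the K3 surface, let $P$ be the sum of $11F$ and the curves of $A_{10}$ with coefficients $6,12,18,24,30,25,20,15,10,5$, starting from the end next to $\Gamma$. It is orthogonal to the four chains, and
$$
P\cdot\Gamma=6,\quad P\cdot G=5,\quad P\cdot F=30,\quad P^2=330.
$$
So $P$ is nef and big. If it had base points, then by \cite{SD} it would be the sum of $166F'$ and a $(-2)$-curve, for an elliptic pencil $F'$ with $P\cdot F'=1$. Then $P\cdot F=30$ would force $F'\cdot F=0$, that is $F'=F$, which is absurd.

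Thus $P$ descends to a base point free line bundle on $X_1$. It has a section $s$ with divisor $55\Gamma$. Take a general holomorphic section $\tau$ and apply Lemma \ref{lem:smoothing}, in case (a). We get a good complex curve $\Sigma$ close to $\Gamma$, with $\Sigma^2=330$ and $K\cdot\Sigma=0$. There are six base points. We take $V$ disjoint from the $S_j$ and the $T_j$.

Next let $T_3,\ldots,T_k$ be disjoint parallel copies of $T_1$. Make all the intersections of tori and spheres symplectically orthogonal \cite[Lemma 6]{MRT}. For each $j\geq3$, blow up $T_j\cap S_1$, and then blow up the point where the exceptional sphere meets $S_1$. This gives a $(-2)$-sphere $R_j$ meeting $T_j$, and a $(-1)$-sphere $E_j$ joining $R_j$ to $S_1$.

Now contract the disjoint spheres $S_1,S_2,R_3,\ldots,R_k$, replacing standard neighbourhoods by cyclic quotients of balls, as in \cite[Section 2]{Mu2}. Each of these spheres meets just one torus, along a normal fiber, and this fiber becomes the image of a coordinate axis. We obtain a symplectic orbifold $X$ with disjoint nice tori $T_1,\ldots,T_k$, and with
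$$
b_2(X)=22-17+2(k-2)-k=k+1,\qquad K_X=2\sum E_j\in H^2(X^0,\ZZ).
$$
Take the surfaces $D_t$, $t\in I_k$, of Lemma \ref{lem:multiples}. Let $X'$ be the orbifold with multiplicities
$$
m_{D_t}=p_t,\qquad m_{T_j}=\prod_{t\in I_k}p_t^{\,j+1},\qquad m_G\in\{1,2\},
$$
where $m_G=1$ means that $G$ is not an isotropy surface.

\begin{lemma}
For both values of $m_G$, we have $\pi_1^{\orb}(X')=1$.
\end{lemma}

\begin{proof}
The blown-up K3 surface is simply connected. So it is enough to kill the meridians of the contracted spheres and of the isotropy surfaces.

Remove from $\Gamma$ small discs around the two singular points and the six base points, and push the rest into $V-(\Gamma\cup G\cup\Sigma)$. By Lemma \ref{lem:smoothing}, all the meridians of $\Sigma$ there are equal to the central element $h$. This gives a relation $abh^6=1$ in $\pi_1^{\orb}(X')$, where $a,b$ commute with $h$ and lie in the local groups of the points $A_4$ and $A_{10}$. These groups have orders $5$ and $11m_G$. The element $a$ is the square of a generator of the first, so it generates it. The element $b$ generates the second, because $\Gamma$ and $G$ are the two axes at that point.

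From $a^5=b^{22}=1$ we get $b^5h^{30}=1$, and then $h^{660}=1$. Hence all the $\gamma_t$ are trivial, and so is $h$. Now $ab=1$ gives $a=b=1$. In particular the meridian of $G$ is trivial. The sphere $G$ minus its three singular points then identifies generators of the local groups of orders $2$ and $3$, up to inversion, so these are trivial too. We have killed the meridians of $O$ and of all the components of the two $II^*$ fibers.

Take a further parallel copy $T$ of $T_1$. It meets $S_1$ once and misses the other surfaces. So the meridian of $S_1$ is the commutator of two generators of the punctured torus, and we can take one of them to be the circle of $T$ over $u=i$. Move this circle over the segment from $i$ towards $0$. It meets none of the $S_j,T_j,R_j$, and it ends in a simply connected neighbourhood of a $II^*$ fiber. So it is trivial, and so is the meridian of $S_1$. The same argument, moving towards $\infty$, applies to $S_2$.

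The spheres $E_j$ now kill the meridians of the $R_j$. Finally, the meridian of each $T_j$ is a power of the meridian of the contracted sphere that it meets.
\end{proof}

Proposition \ref{prop:seifert} gives a K-contact Smale-Barden manifold $M$. Since $G$ has genus $0$, its homology is (\ref{eqn:Hk}) in both cases. If $m_G=1$, then $K_{X'}\in2\Lambda$ by (\ref{eqn:Korb}), and $M$ is spin.

If $m_G=2$, then $K_{X'}\equiv\delta_G$ modulo $2\Lambda$. This class is non-zero, because the local group $\ZZ_2$ of a general point of $G$ acts non-trivially on $\delta_G$. It also differs from the class of $\cL$, because at the point obtained from $S_2$ the local group has even order, and it acts faithfully on $\cL$ and trivially on $\delta_G$. So $M$ is non-spin. This completes the proof of Theorem \ref{thm:K-contact}.

\section{The singular points of a K\"ahler base}\label{sec:sing}

From now on, $M$ is a Smale-Barden manifold with homology (\ref{eqn:H1}) or (\ref{eqn:Hk}), and we suppose that it is Sasakian. By \cite{R} and \cite[Theorem 7.1.3]{BG}, it is a Seifert bundle over a K\"ahler cyclic orbifold. The underlying space $Y$ is a projective surface with cyclic quotient singularities. It has $b_2(Y)=k+1$ and $e(Y)=k+3$, and $\pi_1(Y^0)=1$ because this group is a quotient of $\pi_1(M)$. The isotropy curves are nice, at most two of them pass through any point, and two that meet have coprime multiplicities.

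Fix $t\in I_k$. The isotropy curves whose multiplicity is divisible by $p_t$ are disjoint. They are linearly independent in homology by Proposition \ref{prop:homology}, so there are at most $k+1$ of them. Since $k+1$ different powers of $p_t$ appear in $H_2(M,\ZZ)$, there is exactly one curve for each power, and we can read off its genus. These curves form an orthogonal basis $\varepsilon_t$ of $H_2(Y,\QQ)$. It consists of a curve $D_t$ with
$$
2g(D_t)-2=\begin{cases}301t^2+101t,&k=1,\\ 330t^2,&k\geq2,\end{cases}
$$
together with one curve of genus $21$ if $k=1$, or $k$ curves of genus $1$ if $k\geq2$. These other curves may depend on $t$.

In particular, $Y$ has Picard number $k+1$, and its minimal resolution $\tilde Y$ has $p_g=q=0$. We call \emph{exceptional} the curves contracted by $\tilde Y\to Y$. If $B$ is a disjoint union of nice curves, with proper transform $\tilde B$, then the residue sequence gives
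\begin{equation}\label{eqn:h0}
h^0(K_{\tilde Y}+\tilde B)=\sum_{C\subset B}g(C).
\end{equation}

As in \cite{K2,Mu2}, we bound the number of singular points with the orbifold Bogomolov-Miyaoka-Yau inequality. For a projective surface $Z$ with quotient singularities and a reduced curve $B$, possibly empty, put
$$
e_{\orb}(Z-B)=e(Z-B)-\sum_{p\notin B}\left(1-\frac1{d_p}\right).
$$
If $(Z,B)$ is log canonical and $K_Z+B$ is nef, then by \cite[Theorems 10.8 and 10.14]{Ast},
\begin{equation}\label{eqn:BMY}
0\leq(K_Z+B)^2\leq3e_{\orb}(Z-B).
\end{equation}
Also, $e_{\orb}(Z)\geq0$ if $-K_Z$ is nef \cite[Section 9]{KM}.

We need a standard remark about a curve $E\subset Z$ with $E^2<0$ and $K_Z\cdot E<0$. Its proper transform in the minimal resolution is a $(-1)$-curve, so $K_Z\cdot E\geq-1$. It contracts to a smooth point or to a quotient singularity. In every resolution of such a point, the curves over it form a tree with simple normal crossings. This applies before and after blowing down the $(-1)$-curve. Hence $E$ contains at most two singular points, and its contraction lowers the Euler characteristic by one.

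\begin{lemma}\label{lem:mmp}
Let $B\subset Y$ be a non-empty disjoint union of nice curves of positive genus. The minimal model program for $K+B$ gives a decomposition $K+B=H+N$. Here $H$ is nef, $N\geq0$ is supported on the contracted curves, there are at most $k$ of these, and $H$ is orthogonal to them. Moreover $0\leq H^2\leq3e(Y-B)$, and $Y-B$ contains at most $2e(Y-B)$ singular points.
\end{lemma}

\begin{proof}
The pair $(Y,B)$ is purely log terminal, and $K+B$ is effective by (\ref{eqn:h0}). So after $l\leq k$ contractions we reach a purely log terminal pair $(Z,B_Z)$ with $K_Z+B_Z$ nef. Its pull-back is $H$. The contracted curves are rational, so they are not components of $B$, and each is negative for the canonical class at its step. The curve $B_Z$ is normal, hence isomorphic to $B$. Therefore $e(Z-B_Z)=e(Y-B)-l$. Now (\ref{eqn:BMY}) bounds $H^2$, and shows that $Z-B_Z$ has at most $2e(Y-B)-2l$ singular points. Each contraction removes at most two.
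\end{proof}

\begin{lemma}\label{lem:fibration}
Let $Y\to\CP^1$ be a morphism with general fiber $\CP^1$ and all fibers irreducible. Each singular fiber in $\tilde Y$ contains a unique $(-1)$-curve, which has multiplicity $\mu\geq2$. There are at most two such fibers, and their multiplicities are coprime.
\end{lemma}

\begin{proof}
All the components of a singular fiber but one are exceptional, so the remaining one is the only $(-1)$-curve. The canonical class has degree $-2$ on the fiber and degree $\geq0$ on exceptional curves, so $\mu\geq2$. The trivial group $\pi_1(Y^0)$ surjects onto the orbifold fundamental group of $\CP^1$ with the multiplicities $\mu$. This gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:sing}
The number of isotropy curves which are not good is at most $16$ if $k=1$, and at most $8k+24$ if $k\geq2$.
\end{proposition}

\begin{proof}
It suffices to bound the number of singular points by $8$ and by $4(k+3)$, respectively. For $k\geq2$, apply Lemma \ref{lem:mmp} separately to two disjoint curves of genus $1$.

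Let $k=1$. If $K$ is nef, use (\ref{eqn:BMY}) with $e(Y)=4$. Otherwise contract a $K$-negative extremal ray. If the image is a surface $Z$, then $e(Z)=3$ and one of $\pm K_Z$ is nef. So $Z$ has at most $6$ singular points, and $Y$ has at most $8$. If the image is a curve, then Lemma \ref{lem:fibration} applies. A $(-1)$-curve in a fiber meets at most two other components, so there are at most $4$ singular points.
\end{proof}

\section{Orthogonal bases of curves}\label{sec:bases}

By the Hodge index theorem, exactly one curve of $\varepsilon_t$ has positive self-intersection, and the others have negative self-intersection. The following lemma is close to \cite[Section 5]{Mu2}.

\begin{lemma}\label{lem:positive}
Let $D$ be the positive curve of $\varepsilon_t$. The only curves orthogonal to $D$ are the negative curves $C_1,\ldots,C_k$ of $\varepsilon_t$. Moreover $K\cdot D>0$.
\end{lemma}

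\begin{proof}
Any other curve orthogonal to $D$ meets the $C_i$ non-negatively. So it is numerically $\sum a_iC_i$ with all $a_i\leq0$, which is impossible. The genera of the $C_i$ add up to at least $2$. By (\ref{eqn:h0}), some effective divisor equivalent to $K+\sum C_i$ passes through a general point. Its intersection with $D$ is positive, and it equals $K\cdot D$.
\end{proof}

We attach to the basis the number
$$
\kappa_t=\frac{(K\cdot D)^2}{D^2}>0,
$$
which depends only on the ray spanned by $D$. The next lemma shows that three bases with the same $\kappa_t$ determine the intersection numbers.

\begin{lemma}\label{lem:arith}
Let $n>0$ and $c\geq0$ be integers, and put $\psi(t)=nt^2+ct$. Let $t_1<t_2<t_3$ be integers with $t_1\geq c$ and $8t_1>\sqrt n\,(t_3-t_1)^3$. Suppose that $m_j,x_j$ are positive integers such that $m_j+x_j=\psi(t_j)$ and $\kappa=x_j^2/m_j$ does not depend on $j$. Then $c>0$, $x_j=ct_j$ and $m_j=nt_j^2$.
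\end{lemma}

\begin{proof}
Put $c'=\gcd(x_1,x_2,x_3)$ and $n'=c'^2/\kappa$. As $c'^2$ is an integral combination of the $x_j^2$, the number $n'$ is a positive integer. Let $u(t)$ be the positive solution of $n'u^2+c'u=\psi(t)$, so that $u(t_j)=x_j/c'\in\ZZ$. With $w=2n'u+c'$, we have $w^2=c'^2+4n'\psi$ and $\psi'^2=4n\psi+c^2$. Differentiating twice,
$$
u''=\frac1w\left(2n-\frac{2n'\psi'^2}{w^2}\right)=\frac{2(nc'^2-n'c^2)}{w^3}.
$$
For $t\geq t_1$ we have $0\leq2n'\psi'^2/w^2\leq\psi'^2/(2\psi)\leq2n+\frac12$ and $w\geq2\sqrt n\,t$. Hence $|u''|\leq\sqrt n/t_1$. The integer
$$
(t_2-t_1)\big(u(t_3)-u(t_2)\big)-(t_3-t_2)\big(u(t_2)-u(t_1)\big)
$$
equals $\frac12(t_2-t_1)(t_3-t_2)(t_3-t_1)u''(\xi)$ for some $\xi\in[t_1,t_3]$. Its absolute value is at most $\sqrt n(t_3-t_1)^3/(8t_1)<1$, so it vanishes. Therefore $nc'^2=n'c^2$, that is $c>0$ and $\kappa=c^2/n$. The positive root of $x^2/\kappa+x=\psi(t_j)$ is then $ct_j$.
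\end{proof}

Any three elements of $I_1$ satisfy the hypothesis on the $t_j$ for $(n,c)=(301,101)$. For $k\geq2$, any three elements of $I_k$ satisfy it for $(n,c)=(330,0)$.

\begin{proposition}\label{prop:count}
Let $k\geq2$. On the set of indices $t$ for which $D_t$ is the positive curve of $\varepsilon_t$, the number $\kappa_t$ takes at most $(3k+10)(16k+50)^k$ values.
\end{proposition}

\begin{proof}
Let $C=\sum C_i$ be the sum of the curves of genus $1$ of $\varepsilon_t$. Write $C=B+C'$, where $C'$ collects the good ones. By Proposition \ref{prop:sing} there are at most $(8k+25)^k$ possibilities for $B$. Let $K+C=H+N$ be the decomposition of Lemma \ref{lem:mmp}. We claim that, given $B$, there are at most $2^k$ possibilities for $N$.

Let $E$ be the first curve contracted. From $(K+C)\cdot E<0$ and $K\cdot E\geq-1$ we get $C'\cdot E<1$. As $C'$ is Cartier, $E$ is disjoint from $C'$, which therefore stays in the smooth locus. By induction, all the contracted curves are disjoint from $C'$. So $N\cdot E=(K+B)\cdot E$ for each component $E$ of $N$. By negative definiteness, $N$ is determined by $B$ and its support.

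If $B=0$, a contracted curve would be orthogonal to all the $C_i$, so it would have positive square. Hence $N=0$. If $B\neq0$, let $K+B=H_B+N_B$ be as in Lemma \ref{lem:mmp}. The divisor $N_B+C'-N\equiv H-H_B$ has degree $\leq0$ on the components of $N$, so it is effective by the negativity lemma. Thus the support of $N$ lies in that of $N_B$, which has at most $k$ components. This proves the claim.

By (\ref{eqn:adj}), $\chi_{C_i}=0$ for the good curves. Expanding $K+C$ in the basis $\varepsilon_t$, we find
$$
\kappa_t=H^2+N^2-\sum_{C_i\subset B}\frac{\chi_{C_i}^2}{C_i^2}.
$$
Also $H^2+N^2=(K+C)^2=(K+B)^2-C'^2$, and $C'^2\in\ZZ$. So $B$ and $N$ determine $H^2$ modulo $\ZZ$. Since $0\leq H^2\leq3(k+3)$, they leave at most $3k+10$ values for $\kappa_t$.
\end{proof}

\section{Surfaces of Picard number two}\label{sec:ranktwo}

In this section $k=1$. We show that the numerical data of Section \ref{subsec:k1} cannot come from complex curves disjoint from $C$. We only use that $Y$ has cyclic quotient singularities, Picard number $2$, $p_g=q=0$ and $\pi_1(Y^0)=1$.

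\begin{theorem}\label{thm:obstruction}
Let $C\subset Y$ be a nice curve of genus $g\geq21$ with $C^2<0$. Let $P$ be a nef Cartier divisor with
$$
P\cdot C=0,\qquad P^2=n=15g-14,\qquad K\cdot P=c=5g-4.
$$
Then the line bundle $\cO(P)|_C$ is not trivial.
\end{theorem}

We work on $\tilde Y$. From here to the end of the section, $K$ is its canonical class, $P$ is the pull-back, and $C$ is the proper transform. We keep the notation $\chi_C$ for the number (\ref{eqn:adj}) computed on $Y$. Note that
\begin{equation}\label{eqn:slope}
\frac{c^2}{n}=\frac{5g}3-\frac{10}9+\frac4{9n}<\frac{5g}3-1 .
\end{equation}
The curves orthogonal to $P$ are $C$ and the exceptional curves, and $K$ has degree $\geq0$ on them. Hence
\begin{equation}\label{eqn:pos}
P\cdot A\geq1\quad\text{for every effective divisor $A$ with }K\cdot A<0 .
\end{equation}

Contract successively $(-1)$-curves whose intersection number with the image of $C$ is $0$ or $1$, until none is left. We reach a smooth surface $W$, on which the image $C_W$ of $C$ is smooth. Let $e_1,\ldots,e_r$ be the total transforms of the curves created by the blow-ups with center on $C$, and let $f_j$ be those of the other blow-ups. We identify divisors on $W$ with their pull-backs. Put $L=K_W+C_W$ and let $P_W$ be the image of $P$. Then
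$$
C=C_W-\sum e_i,\qquad K+C=L+\sum f_j,\qquad P=P_W-\sum b_ie_i-\sum v_jf_j,
$$
where $b_i,v_j\geq1$ by (\ref{eqn:pos}). With $v=\sum v_j$, the hypotheses give $P_W\cdot C_W=\sum b_i$ and
\begin{equation}\label{eqn:numbers}
P_W\cdot L=c-v,\qquad n=P_W^2-P_W\cdot C_W-\sum b_i(b_i-1)-\sum v_j^2 .
\end{equation}
The divisor $L$ is effective by (\ref{eqn:h0}), and $L\cdot C_W=2g-2$. A curve on which $L$ is negative would be a $(-1)$-curve disjoint from $C_W$. So $L$ is nef.

\begin{lemma}
$W$ is a Hirzebruch surface, with a fiber $F$ such that $d=C\cdot F\in\{2,3\}$.
\end{lemma}

\begin{proof}
Suppose that $K_W+L=2L-C_W$ is nef, and put $\chi=2g-2$. Its square is non-negative, so $C_W^2\geq4\chi-4L^2$. Noether's formula gives $K_W^2=L^2-2\chi+C_W^2\leq9$. Hence $3L^2\geq4g-13$.

Put $y=P_W^2-n$, so that $y\geq P_W\cdot C_W\geq0$ by (\ref{eqn:numbers}). The Hodge index theorem gives $P_W^2L^2\leq c^2$, and also
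$$
y^2\geq P_W^2C_W^2\geq4\chi(n+y)-4c^2>4\chi y,
$$
where the last step uses (\ref{eqn:slope}). Thus $P_W^2>n+4\chi=23g-22$. We obtain $3(5g-4)^2>(23g-22)(4g-13)$, that is $17g^2-267g+238<0$. This is false for $g\geq15$.

So $K_W+L$ is negative on some extremal ray, which is $K_W$-negative because $L$ is nef. The ray is not spanned by a $(-1)$-curve, by the choice of $W$. If $W=\CP^2$, then $C_W$ has degree $\leq5$ and $g\leq6$. Therefore $W$ is a Hirzebruch surface and $C_W\cdot F\leq3$. Finally $C_W\cdot F\geq2$, since $g>0$.
\end{proof}

Put $a=P\cdot F$. There is at least one $e_i$, because $C^2<0\leq C_W^2$. Applying (\ref{eqn:pos}) to $e_i$ and to $F-e_i$, we get $a\geq2$.

Call a curve \emph{horizontal} if it is not contained in a fiber. Suppose that no exceptional curve is horizontal. Then the ruling descends to $Y$. There we have $F\equiv\frac anP-\frac dmC$, where $-m$ is the self-intersection of $C$ in $Y$. The equalities $F^2=0$ and $(K_Y+C)\cdot F=d-2$ give $m=nd^2/a^2$ and
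\begin{equation}\label{eqn:nohorizontal}
(d-2)n=ac-\frac{a^2\chi_C}{d}.
\end{equation}

\begin{lemma}
We have $d=2$.
\end{lemma}

\begin{proof}
Suppose that $d=3$. Then (\ref{eqn:nohorizontal}) would give $n\leq3c^2/(4\chi_C)\leq3c^2/(8g-8)$, contradicting (\ref{eqn:slope}). So there is a horizontal exceptional curve $A$.

From $L\cdot F=1$, $K_W^2=8$ and $L\cdot C_W=2g-2$ we obtain
$$
L^2=g-2,\qquad C_W=3L-(g-4)F,\qquad P_W=aL+\big(c-v-a(g-2)\big)F .
$$
Substituting in (\ref{eqn:numbers}),
$$
(2a-3)v+\sum v_j^2+\sum b_i(b_i-1)=-g(a-5)(a-6)+2a^2-12a+26 .
$$
Since $g\geq21$, the right hand side is at most $-19a^2+219a-604$. It is therefore negative unless $a=5$ or $a=6$, where it equals $16$ and $26$. Hence $a\in\{5,6\}$, $v\leq2$ and $v+\sum(b_i-1)\leq13$.

We have $(P-C)\cdot A\leq0$. Also $e_i\cdot A\leq F\cdot A$ and $f_j\cdot A\leq F\cdot A$, because $F-e_i$ and $F-f_j$ are effective and contained in fibers. Therefore
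$$
(P_W-C_W)\cdot A\leq\sum(b_i-1)\,e_i\cdot A+\sum v_j\,f_j\cdot A\leq13\,F\cdot A .
$$
On the other hand, $P_W-C_W$ equals $2L+(g+2-v)F$ if $a=5$, and $C_W+(g-v)F$ if $a=6$. In both cases its degree on $A$ is at least $(g-2)F\cdot A$. This is a contradiction.
\end{proof}

So $C$ is hyperelliptic, $L=(g-1)F$ and $C_W^2=4g+4$. In particular $r>4g+4$. By (\ref{eqn:numbers}),
\begin{equation}\label{eqn:av}
5g-4=a(g-1)+v,\qquad\text{so}\quad 2\leq a\leq5 .
\end{equation}

\begin{lemma}
There is exactly one horizontal exceptional curve $S$, and it is a section.
\end{lemma}

\begin{proof}
Suppose that there is none. Then (\ref{eqn:nohorizontal}) gives $\chi_C=2g-2+2v/a$. The fibers in $Y$ are irreducible, because the Picard number is $2$, so Lemma \ref{lem:fibration} applies. Each multiplicity $\mu$ divides $a=P\cdot F$, which is a prime power. Hence there is at most one singular fiber, and $C$ passes through at most two singular points of $Y$. By (\ref{eqn:adj}), $2v/a$ is $0$ or lies in $[\frac12,2)$. But by (\ref{eqn:av}) it equals $\frac25$ if $a=5$, and it is at least $g/2$ if $a\leq4$. This is a contradiction.

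Suppose now that $F\cdot A\geq2$, where $A$ is one horizontal exceptional curve or the sum of two distinct ones. Then $K\cdot A+A^2\geq-4$. Let $\Phi$ be the sum of those $f_j$ with $f_j\cdot A>0$. We have $(L+\Phi)\cdot A=(K+C)\cdot A$ and $\Phi^2+\Phi\cdot A\geq0$. So
$$
(L+\Phi+A)^2=\Phi^2+(L+\Phi)\cdot A+(K+C)\cdot A+A^2\geq L\cdot A-4\geq2g-6 .
$$
Since $0\leq P\cdot(L+\Phi+A)\leq c$, the Hodge index theorem gives $c^2/n\geq2g-6$. This contradicts (\ref{eqn:slope}).
\end{proof}

Put $\delta=C\cdot S$, which is $0$ or $1$ because $C$ is nice in $Y$. The numbers $S\cdot e_i$ and $\eta_j=S\cdot f_j$ are also $0$ or $1$. Let $e_i'$ be whichever of $e_i$ and $F-e_i$ is orthogonal to $S$, and put $\beta_i=P\cdot e_i'$. Then $C\cdot e_i'=1$, and $1\leq\beta_i\leq a-1$ by (\ref{eqn:pos}).

\begin{lemma}\label{lem:five}
We have $a=5$. There is a single class $f_j=f$, and $P\cdot f=1$. With $\eta=S\cdot f$,
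\begin{equation}\label{eqn:beta}
\sum\beta_i(\beta_i-1)=28-20\delta+8\eta\in\{8,16,28,36\}.
\end{equation}
\end{lemma}

\begin{proof}
By adjunction, $-S^2=g+1-\delta+\sum\eta_j$. The orthogonal complement of $F$ is spanned by $F$, the $e_i'$ and the $f_j$. For two classes $A,A'$ in it we have
$$
A\cdot A'=-\sum(A\cdot e_i')(A'\cdot e_i')-\sum(A\cdot f_j)(A'\cdot f_j).
$$
Apply this to $(P-aS)^2$ and to $(P-aS)\cdot(C-2S)$. We get
\begin{align*}
\sum\beta_i^2&=a^2(g+1-\delta)+\sum(2a\eta_jv_j-v_j^2)-n,\\
\sum\beta_i&=a(2g+2-\delta)+2\sum\eta_jv_j .
\end{align*}
Subtracting,
$$
n+\sum\beta_i(\beta_i-1)=a(a-2)(g+1)-a(a-1)\delta+\sum\big((2a-2)\eta_jv_j-v_j^2\big).
$$
The right hand side is at most $a(a-2)(g+1)+(2a-3)v$. By (\ref{eqn:av}), for $a=2,3,4$ this bound is $3g-2$, $9g$ and $13g+8$, all smaller than $n$. Hence $a=5$ and $v=1$, and the last equality becomes (\ref{eqn:beta}).
\end{proof}

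\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
By Lemma \ref{lem:five}, only one blow-up has its center off $C$. So $f$ is a $(-1)$-curve disjoint from $C$. Contract it to a point $o$ of a surface $Y'$. Then $Y'$ is obtained from $W$ by blowing up points of the smooth bisection $C$. A fiber which has been blown up $l\geq1$ times has one of two forms:
\begin{enumerate}
\item[(A)] a chain $E_0+E_1+\cdots+E_l$, whose ends are $(-1)$-curves;
\item[(D)] $Z_0+Z_1+2(Z_2+\cdots+Z_l)$, where $Z_2,\ldots,Z_l$ is a chain, $Z_0$ and $Z_1$ meet only $Z_2$, and $Z_l$ is the only $(-1)$-curve.
\end{enumerate}
Form (D) occurs when $C_W$ is tangent to the fiber and $l\geq2$. In that case $C$ meets the fiber at a single point $w\in Z_l$.

It follows that all fiber components in $\tilde Y$ have multiplicity at most $4$. A singular fiber cannot have just one non-exceptional component, since its multiplicity would be at least $2$ and would divide $a=5$. Computing the Picard number of $\tilde Y$ from the ruling and from $Y$, we get
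$$
\sum_{\text{singular fibers}}\big(\#\{\text{non-exceptional components}\}-1\big)=1 .
$$
So there is exactly one singular fiber, it has $l=r$, and its non-exceptional components are $f$ and one other curve $E$.

Let $P'$ be the image of $P$ in $Y'$, so that $P=P'-f$. On a component of the singular fiber other than $E$, the degree of $P'$ is $1$ if the component contains $o$, and $0$ otherwise. By (\ref{eqn:beta}), at most $18$ of the numbers $\beta_i$ exceed $1$, whereas $r>88$.

Suppose that the fiber has form (A). The pairs $\{e_i,F-e_i\}$ are the pairs
$$
\{E_0+\cdots+E_{j-1},\ E_j+\cdots+E_r\},\qquad1\leq j\leq r.
$$
The two ends cannot both remain $(-1)$-curves in $\tilde Y$, so we can assume that $o\in E_0$ and $E=E_r$. If $o\in E_1$, then $r-1$ of the $\beta_i$ lie in $\{2,3\}$, which is too many. Otherwise all the $\beta_i$ lie in $\{1,4\}$, and the sum (\ref{eqn:beta}) is divisible by $12$. This forces $\eta=1$. Then the image of $S$ passes through $o$, so it meets $E_0$, and all the $\beta_i$ equal $4$. This is again too many.

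So the fiber has form (D), and we can assume that the image of $S$ meets $Z_0$. Then $e_j'=Z_j+\cdots+Z_r$ for $1\leq j\leq r$. Thus $\beta_1\geq\beta_2\geq\cdots\geq\beta_r=1$ and
$$
5=P'\cdot Z_0+P'\cdot Z_1+2\beta_2 .
$$
If $\beta_2=1$, then the sum (\ref{eqn:beta}) is $\beta_1(\beta_1-1)\in\{0,2,6,12\}$, which is impossible. So $\beta_2=2$. Then $P'$ has positive degree on exactly three components, and this degree is $1$. They are one of $Z_0,Z_1$, some $Z_j$ with $2\leq j\leq19$, and $Z_r$. Two of the three must contain $o$, and hence $j=2$. Therefore $\beta_1\in\{2,3\}$ and $\beta_i=1$ for $i\geq3$, so the sum (\ref{eqn:beta}) is $4$ or $8$. It must be $8$, and thus $\delta=1$.

Let $x$ be the point $C\cap S$. It differs from $w$, because a section does not meet a component of multiplicity $2$. The divisor $P-5S$ is linearly equivalent to an integral combination of $F$, the $e_i$ and $f$. These restrict to $C$ as $2w$, $w$ and $0$. Since $P\cdot C=0$, we conclude that
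$$
\cO(P)|_C\cong\cO_C(5x-5w).
$$
If this bundle were trivial, $C$ would have a map of degree $5$ to $\CP^1$. Together with the map of degree $2$, this would map $C$ birationally onto a curve of bidegree $(2,5)$ in $\CP^1\times\CP^1$. Then $g\leq4$, a contradiction.
\end{proof}

\section{Non-existence of Sasakian structures}\label{sec:proof}

\begin{theorem}\label{thm:non-Sasakian}
A Smale-Barden manifold with homology (\ref{eqn:H1}) or (\ref{eqn:Hk}) admits no Sasakian structure.
\end{theorem}

\begin{proof}
Suppose that it does, and let $Y$ and $\varepsilon_t$ be as in Section \ref{sec:sing}. The curves $D_t$ have different genera, so they are distinct, and so are the bases $\varepsilon_t$.

First let $k\geq2$. By Lemma \ref{lem:positive}, a basis is determined by its positive curve. By Proposition \ref{prop:sing}, this curve is good for at least $N_k-(8k+24)$ indices $t$. A good positive curve $D$ has $2g(D)-2=D^2+K\cdot D>0$, so it must be $D_t$. As
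$$
N_k-(8k+24)>2(3k+10)(16k+50)^k,
$$
Proposition \ref{prop:count} gives three such indices with the same $\kappa_t$. For them, $D_t^2$ and $K\cdot D_t$ are positive integers with sum $330t^2$. This contradicts Lemma \ref{lem:arith}, since here $c=0$.

Now let $k=1$. By Proposition \ref{prop:sing}, the curve $D_t$ is good for at least $35$ of the $51$ indices. A negative curve spans an extremal ray of the two-dimensional cone of curves of $Y$, and it is the only curve in that ray. So $Y$ has at most two negative curves. Hence there is a set $J$ of at least $18$ indices for which $D_t$ is good and $\varepsilon_t$ contains the same negative curve $C$. This curve has genus $21$, since it lies in several bases.

The curves $D_t$, $t\in J$, are orthogonal to $C$. So they are numerically proportional and have the same $\kappa_t$. By Lemma \ref{lem:arith},
$$
D_t^2=301t^2,\qquad K\cdot D_t=101t,\qquad t\in J .
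$$
In particular, the numerical class of $\frac1tD_t$ does not depend on $t\in J$.

A prime divides at most $17$ of any $51$ consecutive odd numbers. Therefore there are integers $a_t$ with $\sum_{t\in J}a_tt=1$. The Cartier divisor $P=\sum a_tD_t$ is numerically equivalent to $\frac1tD_t$. So it is nef, with $P^2=301$ and $K\cdot P=101$. Its support is disjoint from $C$, and hence $\cO(P)|_C$ is trivial. This contradicts Theorem \ref{thm:obstruction} for $g=21$.
\end{proof}

Theorem \ref{thm:main} follows from Theorems \ref{thm:K-contact} and \ref{thm:non-Sasakian}, since different choices of the primes $p_t$ give different homology groups.

\end{document}
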